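\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Global geodesics for the first order Sobolev metric]
{Global existence and generic completeness of geodesics for the first order Sobolev metric on closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sobolev metrics of integer order $n\ge1$ on immersed closed curves have local geodesics by a theorem of Michor and Mumford, and they are known to be complete for $n\ge2$. We treat the remaining order $n=1$, where the metric is incomplete. For all initial data of finite energy in $\R^d$ the geodesic equation has a unique solution for all time, if the curves are allowed to have singular points. The solution is real analytic in time and keeps the smoothness of its data, even when the whole curve collapses to a point. For $d\ge3$ a generic geodesic consists of immersions for all time, both on the space of parametrized curves and on shape space. For $d=2$ this is false. The proofs treat the geodesic equation as a family of forced Kepler problems, one for each point of the curve.
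\end{abstract}

\maketitle

1. Introduction --- geodesics which leave the space of immersions
\newline\indent
2. The geodesic equation as a family of Kepler problems
\newline\indent
3. Global geodesics for $G^{\mathrm{imm},1}$
\newline\indent
4. Generic geodesics on $\Imm(S^1,\R^d)$ and on $B_i$
\newline\indent
5. Examples

\section{Introduction --- geodesics which leave the space of immersions}

A Riemannian metric on a space of curves tells us how to continue an infinitesimal deformation of a shape: we follow the geodesic which it determines. So one wants to know for how long this can be done, and what happens when it stops being possible. This paper studies these questions for the Sobolev metric of order one.

Let $S^1=\R/2\pi\mathbb Z$ and $d\ge2$. We write $\Imm=\Imm(S^1,\R^d)$ for the space of smooth immersions $c$, with arc length $ds=|c_\theta|\,d\theta$, arc length derivative $D_s=|c_\theta|^{-1}\partial_\theta$ and length $\ell$. The Sobolev metric of order $n$ is
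$$
G^{\mathrm{imm},n}_c(h,k)=\int_{S^1}\bigl(\ip hk+A\ip{D_s^nh}{D_s^nk}\bigr)\,ds,\qquad A>0 .
$$
It descends to the shape space $B_i=\Imm/\operatorname{Diff}(S^1)$. Geodesics on $B_i$ are the images of the horizontal geodesics on $\Imm$, those which are perpendicular to the reparametrization orbits.

Michor and Mumford \cite[4.3]{MM} proved for plane curves and every $n\ge1$ that the geodesic equation has unique local solutions among the $H^k$-immersions, $k\ge2n+1$, and in $\Imm$. Bruveris, Michor and Mumford \cite{BMM} showed that these solutions are global if $n\ge2$, and Bruveris \cite{B} treated all $d$. For real orders, local existence from order $1$ on is due to Bauer, Bruveris and Kolev \cite{BBK}, and completeness above order $3/2$ to Bauer, Heslin and Maor \cite{BHM}. The proofs of completeness control $\log|c_\theta|$ by the geodesic distance. For $n=1$ this is impossible, since a circle can shrink to a point in finite time \cite[6.1]{MM}. To our knowledge only local existence was known for $G^{\mathrm{imm},1}$.

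We now describe the results. In section~\ref{kepler} we write the geodesic equation of $G^{\mathrm{imm},1}$ as a conservation law, which keeps its meaning when $c_\theta$ has zeros. For each $\theta$ the vector $c_\theta(t,\theta)$ moves like a particle in a forced Kepler problem, and a zero of $c_\theta$ is a collision. In suitable variables this problem is linear.

Section~\ref{global} contains the main theorem \ref{main}: {\it the geodesic equation has a unique solution on all of $\R$ for all initial data of finite energy.} The initial curve need only be absolutely continuous, with $c_\theta\ne0$ almost everywhere. The solution is real analytic in $t$. If it starts from an immersion, it preserves each of the classes $C^k$ ($k\ge1$), $H^k$ ($k>3/2$) and $C^\infty$ for all time. Thus a geodesic can leave $\Imm$ only by acquiring a zero of $c_\theta$, and it then continues smoothly in exactly one way. This includes a collapse of the whole curve, which can happen at most once. Together with \cite{BMM} we obtain a global form of \cite[4.3]{MM} for every $n\ge1$.

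In section~\ref{generic} we show that {\it for $d\ge3$ a generic geodesic stays in $\Imm$ for all time.} This holds in the sense of Baire category, also on $B_i$, and it holds almost surely for Gaussian initial data. In section~\ref{examples} we show that in the plane an open set of geodesics breaks down. So the complete geodesics are dense if and only if $d\ge3$.

The closest earlier work is that of Younes, Michor, Shah and Mumford \cite{YMSM}, which builds on \cite{Y}. They consider the scale invariant first order metric without $L^2$-term on plane curves. The map $c\mapsto\sqrt{c_\theta}$ takes it to a Stiefel manifold, whose explicit geodesics pass through non-immersed curves, and they observe that such crossings can be stable. The $L^2$-term destroys this isometry. Preston and Saxton \cite{PS} obtained global solutions for an $H^1$-metric on inextensible curves, where $|c_\theta|$ is fixed. On $\operatorname{Diff}(S^1)$ the analogue of our equation is the Camassa--Holm equation. Its global conservative solutions were constructed by Bressan and Constantin \cite{BC} and by Holden and Raynaud \cite{HR}, and we follow them in making the energy density an unknown. Lee \cite{Lee}, extending work of Lenells and McKean, showed that its Lagrangian flow stays smooth after breakdown; for analyticity in time before breakdown see \cite{GS}. In that problem the length is constant and there is no collapse. Finally, the regularization of the Kepler problem in \ref{manifold} is classical. It goes back to Levi-Civita, Sperling, Burdet \cite{Bur} and Moser \cite{Mos}; see also \cite{GuS}.

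Three questions are not settled here. We do not know whether the incomplete geodesics in the plane are dense in the $C^\infty$-topology; we prove density for the norm given by the metric. Genericity for $d\ge3$ refers to the initial curve and velocity together, and we do not prove it for each fixed curve. We also make no claim about continuous dependence on the data beyond a collapse.

\section{The geodesic equation as a family of Kepler problems}\label{kepler}

\subsection{The geodesic equation as a conservation law}\label{equation}
Scaling all curves by $\sqrt A$ reduces us to $A=1$, and we write $G=G^{\mathrm{imm},1}$. An integral without further indication is over $S^1$ with respect to $d\theta$. For a path $c(t,\theta)$ we put
$$
u=c_t,\qquad x=c_\theta,\qquad \rho=|x|,\qquad v=\frac x\rho,\qquad
p=D_su=\frac{x_t}\rho,\qquad \phi=\tfrac12|u|^2 .
$$
The energy of the path is $\frac12\iint(\rho|u|^2+|x_t|^2/\rho)\,d\theta\,dt$. Its Euler--Lagrange equation is
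\begin{equation}\label{geo}
\boxed{\quad(\rho u)_t=f_\theta,\qquad\text{where}\quad f=p_t+\bigl(\tfrac12|p|^2-\phi\bigr)v.\quad}
\end{equation}
This is \cite[4.2 (6)]{MM} for $n=1$, multiplied by $\rho$. It says that $f$ is, up to sign, the flux of linear momentum. For fixed $\theta$ we can read the definitions of $p$ and $f$ as the system
\begin{equation}\label{particle}
x_t=|x|\,p,\qquad p_t=\bigl(\phi-\tfrac12|p|^2\bigr)\frac x{|x|}+f ,
\end{equation}
which has the Hamiltonian $H=\frac12|x||p|^2-\phi|x|-\ip fx$. If $\phi=f=0$, the level set $H=\mu>0$ is the zero energy level of the Kepler Hamiltonian $\frac12|p|^2-\mu/|x|$.

Let $W^{1,1}$ be the space of absolutely continuous functions on $S^1$. A pair $(c_0,u_0)$ in $W^{1,1}\times W^{1,1}$ has {\it finite energy} if $c_{0,\theta}\ne0$ almost everywhere and $G_{c_0}(u_0,u_0)<\infty$. A {\it solution} of the geodesic equation on an open interval $I$ is a path $c\in C^2(I,W^{1,1})$ for which there is a continuous $f:I\times S^1\to\R^d$ with the following two properties.
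\begin{itemize}
\item[(i)] $(\rho u)_t=f_\theta$ holds in the sense of distributions on $I\times S^1$.
\item[(ii)] The functions $c_\theta(t)$ have representatives $x(t,\cdot)$ such that, for almost every $\theta$, the curve $t\mapsto x(t,\theta)$ is $C^2$ and satisfies \eqref{particle} wherever it is nonzero.
\end{itemize}
For a smooth map $c$ this asks only that the flux in \eqref{geo} extends continuously over the zeros of $c_\theta$, and that the conservation law holds there too. For a path of immersions it is the usual geodesic equation.

\subsection{The Kepler manifold}\label{manifold}
Let $V$ be the vector space of all
$$
Y=(\rho,x,\sigma,w,M,e,a),\qquad \rho,\sigma,e\in\R,\quad x,w,a\in\R^d,\quad M\in\mathfrak{so}(d).
$$
For $x\ne0$ and $p\in\R^d$ define $\Psi(x,p)\in V$ by
\begin{gather*}
\rho=|x|,\qquad \sigma=\ip xp,\qquad w=\rho p,\qquad M=px^T-xp^T,\\
e=\tfrac12\rho|p|^2,\qquad a=\sigma p-\tfrac12|p|^2x .
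\end{gather*}
Here $M$ is the angular momentum and $a$ plays the role of the Runge--Lenz vector. Let $\K_0$ be the image of $\Psi$, and add the collision states:
$$
\Sigma=\{(0,0,0,0,0,|a|,a):a\ne0\},\qquad \K=\K_0\cup\Sigma .
$$
On $\K$ we have
\begin{equation}\label{relations}
|x|=\rho,\qquad |a|=e,\qquad |w|^2=2\rho e,\qquad |\sigma|\le|w|,\qquad \|M\|\le|w| .
\end{equation}
Differentiating $\Psi(x,p)$ along a solution of \eqref{particle} gives
\begin{equation}\label{linear}
\boxed{\quad\begin{aligned}
\rho_t&=\sigma, & x_t&=w,\\
\sigma_t&=e+\phi\rho+\ip xf,\qquad & w_t&=a+\phi x+\rho f,\\
e_t&=\phi\sigma+\ip wf, & a_t&=\phi w+\sigma f+Mf,\\
M_t&=fx^T-xf^T.
\end{aligned}\quad}
\end{equation}
This system is linear in $Y$. We write it as $Y_t=\mathcal A(\phi,f)Y$.

\begin{lem*}
$\K$ is a closed analytic submanifold of $V\setminus\{0\}$ of dimension $2d$. On $\K\cap\{e>0\}$ the functions $(a,w)$ are coordinates, in which $\Sigma=\{w=0\}$. The form $\alpha=\ip x{dp}$ extends analytically to $\K$, and $\alpha=-\ip a{dw}/e$ at the points of $\Sigma$. For continuous $\phi(t)$ and $f(t)$ the flow of \eqref{linear} preserves $\K$ and $\alpha$, and on $\K_0$ it corresponds to \eqref{particle}.
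\end{lem*}

\begin{demo}{Proof}
$\K_0=\K\cap\{\rho>0\}$ is an analytic graph over the pairs $(x,w)$ with $x\ne0$, and it is closed in $\{\rho>0\}$. Consider the linear involution
$$
\iota(\rho,x,\sigma,w,M,e,a)=(e,a,\sigma,w,-M,\rho,x).
$$
Substitution shows that $\iota\Psi(x,p)=\Psi(a,2p/|p|^2)$ for $p\ne0$. Moreover $\iota$ exchanges $\Sigma$ with the set of all $\Psi(x,0)$. Hence $\iota\K=\K$ and $\K\cap\{e>0\}=\iota\K_0$, which gives the second chart. By \eqref{relations} we have $|Y|\le C(\rho+e)$ on $\K$, so $\K$ is closed in $V\setminus\{0\}$. On the overlap of the two charts $w/e=2p/|p|^2$ and $\ip ap=\frac12\sigma|p|^2$, whence
$$
\ip a{d(w/e)}=\frac2{|p|^2}\ip a{dp}-\frac{2\sigma}{|p|^2}\ip p{dp}=-\ip x{dp}.
$$
This extends $\alpha$ and gives its value on $\Sigma$.

The vector field $\mathcal A(\phi,f)Y$ is tangent to the dense subset $\K_0$, where it is the image of \eqref{particle}. So it is tangent to $\K$. A linear flow preserves $V\setminus\{0\}$, hence this one preserves $\K$. Since $H$ is homogeneous of degree one in $x$, a variation through solutions of \eqref{particle} satisfies
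$$
\partial_t\ip x{\delta p}=\ip{H_p}{\delta p}+\ip{H_x}{\delta x}-\delta\ip x{H_x}=\delta H-\delta H=0 .
$$
Thus the Lie derivative of $\alpha$ vanishes on $\K_0$, and by continuity on $\K$.
\qed\end{demo}

Applying the flow with $\phi=f=0$ for the time $-t$ to the relation $|x|=\rho$, we get
\begin{equation}\label{free}
\bigl|x-tw+\tfrac12t^2a\bigr|=\rho-t\sigma+\tfrac12t^2e\qquad\text{for all }Y\in\K,\ t\in\R .
\end{equation}

\subsection{Passing through a collision}\label{collision}
\begin{lem*}
Let $\phi$ and $f$ be continuous on an open interval $I\ni0$, and let $x_0\ne0$. There is exactly one $C^2$-curve $x:I\to\R^d$ with $x(0)=x_0$ and $x_t(0)=|x_0|p_0$ which satisfies \eqref{particle} wherever it is nonzero. It is the $x$-component of the solution $Y$ of \eqref{linear} with $Y(0)=\Psi(x_0,p_0)$. At each of its zeros, $x_t=0$ and $x_{tt}\ne0$.
\end{lem*}

\begin{demo}{Proof}
By \ref{manifold} the $x$-component of $Y$ is such a curve. At a zero we have $Y\in\Sigma$, so $x_t=0$ and $x_{tt}=a\ne0$.

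Let $\tilde x$ be another such curve which agrees with $x$ on $[0,t_0]$. It suffices to show that they agree a little longer; negative times are treated in the same way. This is clear if $x(t_0)\ne0$. Otherwise $t_0>0$, and at $t_0$ we have $\tilde x=\tilde x_t=0$ and $\tilde x_{tt}=a(t_0)\ne0$. So $\tilde x\ne0$ on some interval $(t_0,t_1)$, and there $\tilde Y=\Psi(\tilde x,\tilde x_t/|\tilde x|)$ solves \eqref{linear}. Hence $\tilde Y$ has a limit in $\K$ at $t_0$. The limit has $\rho=0$, so it lies in $\Sigma$, and its $a$-component is $\tilde x_{tt}(t_0)$. Thus it equals $Y(t_0)$, and $\tilde Y=Y$ on $(t_0,t_1)$.
\qed\end{demo}

\subsection{The lifted equation}\label{lift}
Now let $Y$ depend on $\theta$, and consider the system
\begin{gather}
c_t=u,\qquad u_t=b,\qquad Y_t=\mathcal A(\phi,f)Y,\qquad \phi=\tfrac12\ip uu,\label{ode}\\
b_\theta=\rho f+a+\phi x,\qquad f_\theta=\rho b+\sigma u,\label{elliptic}
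\end{gather}
with the constraints
\begin{equation}\label{constraints}
c_\theta=x,\qquad u_\theta=w,\qquad Y\in\K\ \text{ almost everywhere.}
\end{equation}
A {\it lifted solution} on $I$ consists of $c,u\in C^1(I,W^{1,1})$, $Y\in C^1(I,L^1)$ and $b,f\in C(I,W^{1,1})$ satisfying \eqref{ode}--\eqref{constraints}. By uniqueness for linear equations in $L^1$, the path $Y$ is obtained by solving \eqref{linear} for each $\theta$ separately. We always use this representative. If \eqref{ode} and \eqref{elliptic} hold, then \eqref{constraints} propagates from one time to all times, because of \ref{manifold} and $(u_\theta-w)_t=0$, $(c_\theta-x)_t=u_\theta-w$. Reversing time and the signs of $u,\sigma,w,M$ preserves lifted solutions.

\begin{lem*}
Let $(c_0,u_0)$ have finite energy. The solutions with $c(0)=c_0$ and $c_t(0)=u_0$ are exactly the $c$-components of the lifted solutions which start at $(c_0,u_0,Y_0)$, where $Y_0=\Psi(c_{0,\theta},D_su_0)$.
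\end{lem*}

\begin{demo}{Proof}
We have $Y_0\in L^1$ by \eqref{relations}. A lifted solution satisfies (i) by \eqref{elliptic} and (ii) by \ref{collision}.

Conversely, let $c$ be a solution with flux $f$. Solve \eqref{linear} with $Y(0)=Y_0$ and the continuous coefficients $\frac12|c_t|^2$ and $f$. Then $Y\in C^1(I,L^1)$, and its $x$-component is $c_\theta$ by \ref{collision}. So $\rho=|c_\theta|$ and $w=u_\theta$, and $b=c_{tt}$ satisfies $b_\theta=w_t$. This is the first equation in \eqref{elliptic}. Since $(\rho u)_t=\rho b+\sigma u$ lies in $C(I,L^1)$, property (i) gives the second one for every $t$, and $f\in C(I,W^{1,1})$.
\qed\end{demo}

\subsection{Conserved momenta and a priori bounds}\label{momenta}
For a lifted solution, \eqref{linear} and \eqref{elliptic} give
\begin{gather*}
(\rho u)_t=f_\theta,\qquad (e+\phi\rho)_t=\ip uf_\theta,\\
\bigl(\rho(uc^T-cu^T)+M\bigr)_t=(fc^T-cf^T)_\theta .
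\end{gather*}
So the following quantities are constant:
$$
\boxed{\quad\begin{aligned}
&E=\textstyle\int(e+\phi\rho)&\quad&\text{energy}\\
&P=\textstyle\int\rho u&&\text{linear momentum}\\
&\textstyle\int\bigl(\rho(uc^T-cu^T)+M\bigr)&&\text{angular momentum}
\end{aligned}\quad}
$$
Whenever $c_\theta\ne0$ almost everywhere, $E=\frac12G_c(u,u)$ and the two momenta are those of \cite[4.4]{MM}. The scaling momentum is not conserved, but it is monotone:
\begin{equation}\label{virial}
S=\int\bigl(\rho\ip cu+\sigma\bigr),\qquad
S_t=\int\bigl(e+3\phi\rho+\ip cf_\theta\bigr)\ge E .
\end{equation}
Let $\ell=\int\rho$. From \eqref{relations} and the Cauchy--Schwarz inequality we get
\begin{equation}\label{bounds}
|\ell_t|\le\int|\sigma|\le\int|w|\le\sqrt{2E\ell},\qquad
|P|\le\sqrt{2E\ell},\qquad
\Bigl|u-\frac P\ell\Bigr|\le\sqrt{2E\ell}.
\end{equation}
In the last inequality $\ell>0$, and we used that $P/\ell$ is an average of $u$. In particular $\sqrt\ell$ has Lipschitz constant $\sqrt{E/2}$, and $\ell$ is bounded below by a positive constant if $P\ne0$.

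\section{Global geodesics for $G^{\mathrm{imm},1}$}\label{global}

\subsection{Existence of geodesics for all time}\label{main}
\begin{thm*}
Let $d\ge2$ and let $(c_0,u_0)$ have finite energy.
\begin{itemize}
\item[(a)] The geodesic equation has a solution $c$ on $\R$ with $c(0)=c_0$ and $c_t(0)=u_0$. Every solution with these initial values is a restriction of it. The path $c:\R\to W^{1,1}$ is real analytic.
\item[(b)] The length of $c(t)$ vanishes for at most one time $T$. If it does, then $P=0$ and $c(T+t)=c(T-t)$ for all $t$.
\item[(c)] For almost every $\theta$ all zeros of $t\mapsto c_\theta(t,\theta)$ have order two. For all but countably many $t$ the pair $(c(t),c_t(t))$ has finite energy, and its energy, linear momentum and angular momentum are those of $(c_0,u_0)$.
\end{itemize}
Let $\mathcal F$ be $C^k$ with an integer $k\ge1$, or $H^k$ with a real $k>3/2$. Suppose in addition that $c_0,u_0\in\mathcal F$ and that $c_0$ is an immersion.
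\begin{itemize}
\item[(d)] The path $c:\R\to\mathcal F$ is real analytic. The maximal geodesic in the space of immersions of class $\mathcal F$ is its restriction to the component of $0$ in $\{t:c(t)\text{ is an immersion}\}$.
\item[(e)] The triples $(t,c_0,u_0)$ for which $\ell>0$ on the closed interval between $0$ and $t$ form an open subset of $\R\times\mathcal F\times\mathcal F$. It contains all triples with $P\ne0$, and $c(t)\in\mathcal F$ is a real analytic function on it.
\item[(f)] If $c_0$ and $u_0$ are smooth, so is $c:\R\times S^1\to\R^d$. The reparametrization momentum is then the same at all times at which $c(t)$ is an immersion. In particular a horizontal geodesic is horizontal again after each singularity.
\end{itemize}
\end{thm*}

The proof is given in \ref{proofmain}, after three lemmas.

\subsection{The flow while the length is positive}\label{flow}
\begin{lem*}
On the open set $\{\ell>0\}$ of triples $(c,u,Y)\in W^{1,1}\times W^{1,1}\times L^1$, the equations \eqref{elliptic} determine $b,f\in W^{1,1}$ as analytic functions. Thus \eqref{ode} is an analytic ordinary differential equation there. Along a lifted solution
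\begin{equation}\label{fbound}
|b|,\ |f|\le\frac{2E}{1-e^{-\ell}} .
\end{equation}
If a maximal trajectory satisfying \eqref{constraints} ends at a finite time, then $\ell\to0$ at that time.
\end{lem*}

\begin{demo}{Proof}
For $g_\pm=b\pm f$ the equations \eqref{elliptic} read
$$
(\partial_\theta\mp\rho)g_\pm=a+\phi x\pm\sigma u .
$$
If $\rho,h\in L^1$ and $\ell\ne0$, the unique periodic solution of $g_\theta+\rho g=h$ is
$$
g(\theta)=\frac1{1-e^{-\ell}}\int_{\theta-2\pi}^\theta\exp\Bigl(-\int_\eta^\theta\rho\Bigr)h(\eta)\,d\eta .
$$
The other sign follows by reflecting $\theta$. So $\partial_\theta\mp\rho:W^{1,1}\to L^1$ is invertible, and its inverse is analytic in $\rho$. All other operations in \eqref{ode} and \eqref{elliptic} are continuous polynomials. Along a lifted solution we have $\rho\ge0$, and $|a+\phi x|$ and $|\sigma u|$ are both at most $e+\phi\rho$ by \eqref{relations}. This gives \eqref{fbound}.

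At a finite end point $\sqrt\ell$ has a limit, being Lipschitz. Suppose that the limit is positive. Then $u,b,f$ are uniformly bounded near the end point by \eqref{bounds} and \eqref{fbound}, and $Y$ is bounded in $L^1$ by Gronwall's inequality. So the right hand side of \eqref{ode} is bounded in $W^{1,1}\times W^{1,1}\times L^1$. The trajectory converges to a point of $\{\ell>0\}$ and is not maximal.
\qed\end{demo}

\subsection{The approach to a collapse}\label{approach}
The bound \eqref{fbound} is useless as $\ell\to0$. In fact $f$ tends to zero, because the curve is closed.

\begin{lem*}
Consider a lifted solution on $(0,t_1)$ with $\ell>0$, and with $\ell\to0$ as $t\to0$. Then $E>0$, $P=0$, and
$$
\|\phi\|_{W^{1,1}}+\|f\|_{W^{1,1}}=O(t^2).
$$
As $t\to0$, the curve $c$ tends to a constant $c_*$, and $Y$ tends in $L^1$ to a function $Y_*$ with values in $\Sigma$ and with $\int a_*=0$.
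\end{lem*}

\begin{demo}{Proof}
By \eqref{bounds} we have $0<\ell\le\frac12Et^2$ and $P=0$, and $\|u\|_{W^{1,1}}$ and $\|\sigma\|_{L^1}$ are $O(t)$. This gives the bound for $\phi$ and the limit $c_*$.

By \eqref{fbound} the product $\ell\|f\|_\infty$ is bounded, and hence so is $\|b_\theta\|_{L^1}$. Integrating the second equation in \eqref{elliptic} gives $|\int\rho b|=|\int\sigma u|\le2E\ell$. So $b$ is bounded, and the same equation yields
\begin{equation}\label{osc}
\|f_\theta\|_{L^1}=O(t^2).
\end{equation}
It remains to estimate an average of $f$. As $\int x=0$, we have $|\int\ip xf|\le\ell\|f_\theta\|_{L^1}$. Therefore $\ell_{tt}=E+\int\ip xf=E+O(t^4)$. Both $\ell$ and $\ell_t$ tend to $0$, and $\int\phi\rho=O(t^4)$. Hence
$$
\ell=\tfrac12Et^2+O(t^6),\qquad \int\sigma=Et+O(t^5),\qquad \int e=E+O(t^4).
$$
Now integrate \eqref{free} and use $\int x=\int w=0$. The leading terms cancel:
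$$
\tfrac12t^2\Bigl|\int a\Bigr|\le\ell-t\int\sigma+\tfrac12t^2\int e=O(t^6).
$$
The first equation in \eqref{elliptic} then gives $\int\rho f=-\int(a+\phi x)=O(t^4)$. So $\ell^{-1}\int\rho f=O(t^2)$, and with \eqref{osc} this is the bound for $f$.

The coefficients of \eqref{linear} thus extend continuously to $t=0$. So $Y$ has a limit $Y_*$ in $L^1$, with values in $\K$ almost everywhere. Since $\int\rho_*=0$ the values lie in $\Sigma$, and $\int a_*=\lim\int a=0$.
\qed\end{demo}

\subsection{Passing through a collapse}\label{through}
\begin{lem*}
Let $c_*\in\R^d$, and let $Y_*\in L^1$ have values in $\Sigma$, with $\int a_*=0$. Then there is a lifted solution near $t=0$, analytic in all its components, with
$$
c(0)=c_*,\qquad Y(0)=Y_*,\qquad c(-t)=c(t).
$$
Every lifted solution as in \ref{approach} with the limits $c_*$ and $Y_*$ coincides with it for small $t>0$.
\end{lem*}

\begin{demo}{Proof}
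We find the coefficients of \eqref{linear} by a contraction. Complexify all spaces and extend the inner product bilinearly. Let $\mathcal B$ be the closed unit ball, for the supremum norm, of holomorphic maps $(\phi,f)$ from the disc $|t|<r$ to $W^{1,1}$. For $(\phi,f)\in\mathcal B$ let $Y$ solve \eqref{linear} in $L^1$ with $Y(0)=Y_*$.

We write $\mathcal O(t^j)$ for a quantity whose norm and whose Lipschitz constant with respect to $(\phi,f)\in\mathcal B$ are both at most $C|t|^j$, where $C$ is independent of the small number $r$. Orders add under multiplication, and integration from $0$ to $t$ raises a nonnegative order by one. Gronwall's inequality gives $Y=\mathcal O(1)$. Repeated integration of \eqref{linear} gives, in this order,
$$
\sigma,w=\mathcal O(t),\qquad \rho,x=\mathcal O(t^2),\qquad M=\mathcal O(t^3),\qquad e-e_*,\ a-a_*=\mathcal O(t^2),
$$
and then
\begin{equation}\label{expansion}
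(\sigma,w)=t\,(e_*,a_*)+\mathcal O(t^3),\qquad
(\rho,x)=\tfrac12t^2(e_*,a_*)+\mathcal O(t^4).
\end{equation}
Since $\int e_*>0$, we have $\ell^{-1}=\mathcal O(t^{-2})$. Put $y=x-tw+\frac12t^2a$. Then $y(0)=0$ and
$$
y_t=\phi\bigl(\tfrac12t^2w-tx\bigr)+\bigl(\tfrac12t^2\sigma-t\rho\bigr)f+\tfrac12t^2Mf=\mathcal O(t^5)
$$
by \eqref{expansion}. So $y=\mathcal O(t^6)$.

For $t\ne0$ and $h\in L^1$ define $Qh\in W^{1,1}$ by $(Qh)_\theta=h-\frac1{2\pi}\int h$ and $\int\rho\,Qh=0$. As $\rho/\ell=\mathcal O(1)$, the operator $Q$ is $\mathcal O(1)$. Now set
\begin{equation}\label{map}
\begin{aligned}
u&=Qw, & b&=Q(w_t)-\frac1\ell\int\sigma u,\\
\hat\phi&=\tfrac12\ip uu,\qquad &
\hat f&=Q(\rho b+\sigma u)-\frac1\ell\int\Bigl(\frac{2y}{t^2}+\hat\phi x\Bigr).
\end{aligned}
\end{equation}
Then $u=\mathcal O(t)$, $b=\mathcal O(1)$, and $\hat\phi,\hat f=\mathcal O(t^2)$. The singularities at $t=0$ are removable. For small $r$ the map $(\phi,f)\mapsto(\hat\phi,\hat f)$ is therefore a contraction of $\mathcal B$. It preserves the pairs which are real for real $t$. It also preserves the even pairs, since for these $\rho,x,e,a$ are even and $\sigma,w,M$ are odd. So the fixed point is real and even, and its $u$ is odd.

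We check that the fixed point gives a lifted solution. Let $m=\int x$. By \eqref{map},
$$
m_{tt}=\int(a+\phi x+\rho f)=\int\Bigl(a-\frac{2y}{t^2}\Bigr)=\frac2t\,m_t-\frac2{t^2}\,m .
$$
Hence $m$ is a linear combination of $t$ and $t^2$. But $m=O(t^4)$ by \eqref{expansion} and $\int a_*=0$, so $m=0$. Then $w$ and $w_t$ have integral zero, and $u_\theta=w$, $b_\theta=w_t$. Differentiating $\int\rho u=0$ gives $\int\rho u_t=-\int\sigma u=\int\rho b$, and thus $u_t=b$. As $\rho b+\sigma u$ has integral zero, it equals $f_\theta$. With $c=c_*+\int_0^tu\,dt$ we have \eqref{ode}--\eqref{constraints} for real $t$, and $c$ is even.

For uniqueness, note that the same estimates make \eqref{map} a contraction on the unit ball of bounded continuous maps $(0,r)\to W^{1,1}$. For a lifted solution as in \ref{approach}, the pair $(\phi,f)$ lies in this ball if $r$ is small. It is a fixed point, by \eqref{elliptic} and because $P=0$ and $\int x=\int w=0$. So it is the restriction of the holomorphic fixed point, and then $Y,u,b,c$ agree as well.
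\qed\end{demo}

\subsection{Proof of theorem \ref{main}}\label{proofmain}
By \ref{lift} we may work with lifted solutions starting at $(c_0,u_0,Y_0)$.

(a) and (b). Let $(T_-,T_+)$ be the maximal interval of the trajectory in \ref{flow}. At a finite end point $\ell\to0$. By \ref{approach} and \ref{through}, after a shift and possibly a reversal of time, the solution extends analytically and symmetrically across that point. There $S=0$, and $E>0$. So \eqref{virial} shows that at most one end point $T$ is finite. If there is one, reflection at $T$ gives an analytic lifted solution on $\R$ whose length vanishes only at $T$.

Any other lifted solution with the same initial values agrees with this one in $(T_-,T_+)$, by \ref{flow}. Suppose that it is defined beyond $T$. By continuity it has the same values $c_*$ and $Y_*$ at $T$. There $\ell=\ell_t=0$ and $\ell_{tt}=\int e_*>0$, so its length is positive just beyond $T$. By \ref{through} the two solutions agree near $T$, and by \ref{flow} they agree from there on.

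(c). The first assertion is \ref{collision}. Let $Z_t=\{\theta:x(t,\theta)=0\}$. Almost every $\theta$ lies in only finitely many $Z_t$ with $t$ in a given bounded interval. If infinitely many of these sets had measure at least $\varepsilon>0$, the points lying in infinitely many of them would contain a set of measure at least $\varepsilon$. So $Z_t$ is a null set for all but countably many $t$, and \ref{momenta} applies.

(d) and (e). Let $X$ be $C^{k-1}$ or $H^{k-1}$, according to $\mathcal F$. In this Banach algebra the square root and the inverse are analytic on the positive functions. So $Y_0\in X$ depends analytically on $(c_0,u_0)$. For a space $X_i\subset L^1$ write $X_i^1=\{h\in W^{1,1}:h_\theta\in X_i\}$. Consider the chain $X_0\supset X_1\supset\dots\supset X$ given by
$$
L^1\supset C^0\supset C^1\supset\dots\supset C^{k-1}
\quad\text{or}\quad
L^1\supset H^0\supset H^1\supset\dots\supset H^{\lceil k\rceil-2}\supset H^{k-1}.
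$$
In both cases $X_i^1$ is a Banach algebra which acts continuously on $X_{i+1}$ by multiplication. We know that $u$ and $f$ are analytic paths in $X_0^1$. If they are analytic in $X_i^1$, then \eqref{linear} is a linear equation in $X_{i+1}$ with analytic coefficients. So $Y:\R\to X_{i+1}$ is analytic. From $c_\theta=x$, $u_\theta=w$ and $f_\theta=(\rho u)_t$ we see that $c,u,f$ are analytic in $X_{i+1}^1$. By induction $c$ is analytic in $X^1=\mathcal F$. The description of the maximal geodesic now follows from the uniqueness in (a).

The set in (e) is the preimage of the domain of the analytic flow in \ref{flow}, so it is open. It contains all triples with $P\ne0$ by \eqref{bounds}. The same induction, with $(c_0,u_0)$ as a parameter, shows that $Y(t)\in X$ and $c(t)\in\mathcal F$ are analytic on it.

(f). By the proof of (d) for all $k$, the maps $c$ and $Y$ are smooth, and $Y$ takes all its values in $\K$. Where $\rho>0$, the reparametrization momentum of \cite[4.4]{MM} is
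$$
\rho\ip{u-D_s^2u}x=\rho\ip ux-\alpha(Y_\theta).
$$
By \ref{manifold} the right hand side is defined and analytic for all $t$. It is constant near $t=0$, where $c$ is an ordinary geodesic. So it is constant on $\R$.
\qed

\subsection{Horizontal geodesics}\label{horizontal}
A vector $u\in T_c\Imm$ is horizontal if $N(c,u):=\ip{u-D_s^2u}v$ vanishes. The projection of $T\Imm$ onto the horizontal bundle $\mathcal N$ is the smooth map
\begin{equation}\label{projection}
\Pi(c,u)=(c,u-\beta v),\qquad (1+|D_sv|^2-D_s^2)\beta=N(c,u);
\end{equation}
compare \cite[4.5]{MM}. The theorem implies that the exponential map of $B_i$ is defined on a ball for the norm given by the metric. We shall see in \ref{plane} that this fails on $\Imm(S^1,\R^2)$.

\begin{cor*}
A horizontal geodesic of unit speed stays in $\Imm$ for a positive time which depends only on the length $\ell_0$ and on $\int|D_sv|^2ds$ of its initial curve.
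\end{cor*}

\begin{demo}{Proof}
Let $\lambda=\ip pv=\sigma/\rho$. Horizontality gives $D_s\lambda=\ip uv+\ip p{D_sv}$. So at $t=0$
$$
|\lambda|\le\ell_0^{-1/2}+\ell_0^{1/2}+\Bigl(\int|D_sv|^2ds\Bigr)^{1/2}.
$$
For $0\le t\le\sqrt{\ell_0}$ we have $\ell\ge\ell_0/4$, and \eqref{fbound} bounds $|f|$ in terms of $\ell_0$. While $\rho>0$, \eqref{linear} gives
$$
\lambda_t=\tfrac12|p|^2-\lambda^2+\phi+\ip vf\ge-\tfrac12\lambda^2-|f| .
$$
So $\lambda$ is bounded below for a time of the required kind. As $\rho_t=\lambda\rho$, the function $\rho$ stays positive during this time, and \ref{main}(d) applies.
\qed\end{demo}

\section{Generic geodesics on $\Imm(S^1,\R^d)$ and on $B_i$}\label{generic}

\subsection{Generic completeness}\label{genthm}
We give $T\Imm$ and its closed subset $\mathcal N$ the $C^\infty$-topology. Both are Baire spaces. A geodesic is {\it complete} if it stays in $\Imm$ for all $t\in\R$.

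\begin{thm*}
There is a dense $G_\delta$-subset $\mathcal R\subset T\Imm$, with $\mathcal R\cap\mathcal N$ dense in $\mathcal N$, which has the following properties.
\begin{itemize}
\item[(a)] If $d\ge3$, every geodesic with initial data in $\mathcal R$ is complete.
\item[(b)] If $d=2$, every solution with initial data in $\mathcal R$ lies in $\Imm$ except at a closed discrete set of times. The zeros of $c_\theta:\R\times S^1\to\R^2$ are isolated and have index $\pm2$.
\item[(c)] $T\Imm\setminus\mathcal R$ is a null set for every Gaussian measure of full support on $C^\infty(S^1,\R^d)^2$.
\end{itemize}
\end{thm*}

The reason is that $\Sigma$ has codimension $d$ in $\K$, while $Y$ depends on the two variables $t$ and $\theta$. What we have to show is that the initial data can move $Y$ off $\Sigma$, after any length of time and in spite of the coupling between the points of the curve.

\subsection{Variations concentrated at a point}\label{variations}
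For smooth data $\zeta=(c_0,u_0)$ with $P\ne0$, the map $Y$ depends smoothly on $(\zeta,t,\theta)$ by \ref{proofmain}. We write $\delta$ for the derivative in a direction $\delta\zeta$.

\begin{lem*}
Let $P\ne0$ and $Y(t_0,\theta_0)\in\Sigma$. Then $w_t(t_0,\theta_0)$ and the vectors $\delta w(t_0,\theta_0)$, for smooth $\delta\zeta$, span $\R^d$. If $\zeta\in\mathcal N$, the directions in the image of $d\Pi(\zeta)$ suffice.
\end{lem*}

\begin{demo}{Proof}
We move the particle $\theta_0$ while changing the forces arbitrarily little. In the construction, $\rho,x,v,p,u$ are taken at $t=0$. Let $\xi\in\R^d$, and let $\eta$ be a smooth field along $c_0$ with $\ip\eta v\equiv0$. Choose smooth $\chi_j:S^1\to[0,1]$ with $\chi_j(\theta_0)=1$ whose supports shrink to $\theta_0$. Define $\delta\zeta=(h_j,k_j)$, with mean value zero, by
$$
h_{j,\theta}=\chi_j\xi+\text{const},\qquad
k_{j,\theta}=\chi_j\bigl(\rho\eta+\ip v\xi p\bigr)+\text{const}.
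$$
The constants which make $h_j$ and $k_j$ periodic tend to $0$. So at $t=0$
$$
\delta x=\chi_j\xi+o(1),\qquad \delta p=\chi_j\eta+o(1),
$$
where $o(1)$ tends to $0$ in $C^\infty$. It follows that
\begin{equation}\label{small}
\begin{gathered}
(h_j,k_j,\delta Y_0)\to0\quad\text{in }W^{1,1}\times W^{1,1}\times L^1,\\
\delta Y_0(\theta_0)\to d\Psi(\xi,\eta(\theta_0)).
\end{gathered}
\end{equation}
The flow in \ref{flow} is continuously differentiable for the norm in the first line. Hence $\delta\phi$ and $\delta f$ tend to $0$, uniformly in $\theta$ and in $t$ between $0$ and $t_0$. Let $U$ be the flow of \eqref{linear} at $\theta_0$ from time $0$ to time $t_0$. From $\delta Y_t=\mathcal A\,\delta Y+(\delta\mathcal A)Y$ at $\theta_0$ we get
$$
\delta Y(t_0,\theta_0)\to U\,d\Psi(\xi,\eta(\theta_0)).
$$
The vectors $d\Psi(\xi,\eta(\theta_0))$ fill the kernel of $\alpha$ at $Y_0(\theta_0)$. By \ref{manifold} their images under $U$ fill the kernel of $\alpha$ at $Y(t_0,\theta_0)$, which is $\{\ip a{\delta w}=0\}$. The vectors $\delta w(t_0,\theta_0)$ form a linear subspace of $\R^d$, which is closed. So it contains $a^\perp$. Finally $w_t=a$ at $(t_0,\theta_0)$.

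Now let $\zeta\in\mathcal N$. We have $\rho N=\ip ux-\ip{p_\theta}v$ and $N(\zeta)=0$. Therefore
$$
\rho\,\delta N=\ip{k_j}x+\ip u{\delta x}-\ip{p_\theta}{\delta v}+\ip{\delta p}{v_\theta}-\ip{\delta p}v_\theta .
$$
Each term tends to $0$ in $L^1$, the last one because $\ip\eta v\equiv0$. The operator in \eqref{projection} is an isomorphism $W^{2,1}\to L^1$, so $\delta\beta\to0$ in $C^1$. Hence $d\Pi(\zeta)(h_j,k_j)=(h_j,k_j-\delta\beta\,v)$ also satisfies \eqref{small}, and the same argument applies.
\qed\end{demo}

\subsection{Proof of theorem \ref{genthm}}
For $T\in\mathbb N$ let $\mathcal R_T$ be the set of data with $P\ne0$ for which $Y:\R\times S^1\to\K$ is transversal to $\Sigma$ on $[-T,T]\times S^1$. By \ref{manifold} this means that $w_t$ and $w_\theta$ span $\R^d$ at each zero of $\rho$ in this compact set. So $\mathcal R_T$ is open. Let $\mathcal R=\bigcap_T\mathcal R_T$.

If $d\ge3$, two vectors cannot span $\R^d$, and (a) follows from \ref{main}. If $d=2$, we identify $\R^2$ with $\mathbb C$. Then $a=\frac12\bar xp^2$ on $\K_0$, so $w^2=2ax$ on $\K$. Near a zero of $x$ we have $a\ne0$, and $w$ is a local diffeomorphism. This gives (b).

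We turn to density. For a constant vector $B$ we have $\ip PB=G_c(u,B)$. If $B$ is not everywhere tangent to $c$, its horizontal part is nonzero. So $P$ is a nonzero linear map on each fibre of $T\Imm$ and of $\mathcal N$, and $\{P\ne0\}$ is dense in both spaces.

Fix $T$ and $\zeta$ with $P\ne0$. By \ref{variations} and compactness there are directions $\zeta_1,\dots,\zeta_q$ whose variations $\delta w$, together with $w_t$, span $\R^d$ at every zero of $\rho$ in $[-T,T]\times S^1$. This remains true for all data in an open neighbourhood $\mathcal U$ of $\zeta$, and for $t$ in an open interval containing $[-T,T]$. Take any $\zeta'$, and consider the data $\zeta'+\sum s_i\zeta_i$ for those $s\in\R^q$ for which they lie in $\mathcal U$. The smooth map $(s,t,\theta)\mapsto Y$ is transversal to $\Sigma$. The parametric transversality theorem \cite[Ch.~2, \S3]{GP} says that then its restriction to almost every fixed $s$ is transversal. Thus
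\begin{equation}\label{null}
\Bigl\{s:\zeta'+\sum s_i\zeta_i\in\mathcal U\setminus\mathcal R_T\Bigr\}\quad\text{is a null set for every }\zeta'.
\end{equation}
Taking $\zeta'=\zeta$ shows that $\mathcal R_T$ is dense in $T\Imm$. For $\zeta\in\mathcal N$ we use the second part of \ref{variations} and the family $\Pi(\zeta+\sum s_i\zeta_i)$, and find that $\mathcal R_T\cap\mathcal N$ is dense in $\mathcal N$. Baire's theorem gives both density statements for $\mathcal R$.

Let $\mu$ be a Gaussian measure of full support. Its Cameron--Martin space is dense, and translation by an element of this space preserves $\mu$-null sets \cite[2.4.5, 3.6.1]{Bog}. Since the spanning condition is open, we can choose the $\zeta_i$ in this space. By \eqref{null} and Fubini's theorem, the translate of $\mathcal U\setminus\mathcal R_T$ by $-\sum s_i\zeta_i$ is $\mu$-null for almost every $s$. So $\mu(\mathcal U\setminus\mathcal R_T)=0$. Countably many sets $\mathcal U$ cover $\{P\ne0\}$. As $dP$ vanishes nowhere, each point of $\{P=0\}$ has a convex neighbourhood on which a component of $P$ is strictly monotone in some Cameron--Martin direction. The same use of Fubini's theorem shows that $\{P=0\}$ is null. This proves (c).
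\qed

\smallskip
By uniqueness, planar data in $\R^3$ have a planar solution. So \ref{main}(e) and \ref{genthm}(a) give another description of our continuation: a planar solution with smooth immersed initial curve, smooth initial velocity and $P\ne0$ is a limit of complete geodesics of $\Imm(S^1,\R^3)$, in $C^\infty$ on compact subsets of $\R\times S^1$.

\section{Examples}\label{examples}

In this section $d=2$ and $\R^2=\mathbb C$.

\subsection{Concentric circles and other collapsing geodesics}
For $c=r(t)e^{i\theta}$ the geodesic is determined by $\pi(r+r^{-1})r_t^2=E$, see \cite[6.1]{MM}. With $r=z^2$ this becomes
$$
4\pi(1+z^4)z_t^2=E ,
$$
which is solved by an odd analytic diffeomorphism $z$ of $\R$. The circle shrinks to a point at $t=0$ and then expands again, without passing through to $-c$.

Every shape can collapse in this way. Let $\gamma\in W^{1,1}$ with $\gamma_\theta\ne0$ almost everywhere. By \ref{through} there is exactly one solution which collapses to a given point at $t=0$ with $c_\theta=\frac12t^2\gamma_\theta+O(t^4)$ in $L^1$.

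We can also join the shrinking circle for $t\le0$ to one of these solutions for $t\ge0$. The joined path has Lipschitz velocity, and its flux is continuous, being $O(t^2)$ on both sides. It satisfies \eqref{geo}, and it conserves energy if $\int|\gamma_\theta|=E$. So uniqueness in \ref{main} fails if $C^2$ in time is weakened to $C^{1,1}$.

\subsection{Stable breakdown in the plane}\label{plane}
We say that data {\it break down stably} before a time $\tau$ if, for all smooth data in a $C^1$-neighbourhood, the geodesic leaves $\Imm$ in $(0,\tau)$.

\begin{thm*}
For every $c_0\in\Imm(S^1,\R^2)$ and $\tau>0$, the velocities $u_0$ for which $(c_0,u_0)$ breaks down stably before $\tau$ are dense in $T_{c_0}\Imm$ for the norm of $G_{c_0}$. There are also horizontal data which break down stably. Hence, on $\Imm(S^1,\R^d)$ and on $B_i$, the initial data of complete geodesics are dense in the $C^\infty$-topology if and only if $d\ge3$.
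\end{thm*}

\begin{demo}{Proof}
We first give a criterion. Fix $\ell_0>0$, an arc $[\theta_1,\theta_2]$, and a continuous real function $\psi$ on it with $\psi(\theta_1)=0$ and $\psi(\theta_2)=\pi$. Suppose that the initial data satisfy
\begin{equation}\label{criterion}
\tfrac12\ell_0<\ell<2\ell_0,\qquad E<\varepsilon,\qquad
|p_0\bar v_0+ie^{-i\psi}|<\varepsilon\ \text{ on }[\theta_1,\theta_2].
\end{equation}
These conditions are $C^1$-open. We claim that they force breakdown before $t=4$, if $\varepsilon$ is small in terms of $\ell_0$.

By \eqref{bounds} and \eqref{fbound}, $\phi$ and $f$ are $O(\varepsilon)$ for $0\le t\le4$. The solution of \eqref{linear} with $\phi=f=0$ has the $x$-component
$$
x_0+tw_0+\tfrac12t^2a_0=x_0\bigl(1+\tfrac t2p_0\bar v_0\bigr)^2 .
$$
On the arc $|Y_0|\le C|x_0|$. So Gronwall's inequality gives
$$
x/x_0=g^2+O(\varepsilon),\qquad g=1-\tfrac t2\,ie^{-i\psi},
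$$
on the rectangle $[0,4]\times[\theta_1,\theta_2]$. On its boundary $|g|\ge1$. There $g$ is homotopic in $\mathbb C\setminus\{0\}$ to the boundary of the left half of the disc with centre $1$ and radius $2$. This half disc contains $0$. So $x/x_0$ has winding number $\pm2$ on the boundary and a zero in the interior, which proves the claim.

Let $(c_0,u_0)$ be given, and let $\ell_0$ be the length of $c_0$. Take a short arc, a smooth $\psi$ as above, and a cutoff function $0\le\chi\le1$ which equals $1$ on the arc. Define $k$ with mean value zero by $k_\theta=-i\chi e^{-i\psi}c_{0,\theta}+\text{const}$. As the support of $\chi$ shrinks, the constant and $G_{c_0}(k,k)$ tend to $0$. So for large $\Lambda>4/\tau$ and small support, $(c_0,\Lambda^{-1}u_0+k)$ satisfies \eqref{criterion}. Then $(c_0,u_0+\Lambda k)$ breaks down stably before $\tau$. For fixed $\Lambda$ the norm of $\Lambda k$ is as small as we please.

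For the horizontal example we take a hairpin. Let $c_0$ have unit speed and length $2\pi$, with $v_0=e^{i\psi}$ on $[-2\delta,2\delta]$, where $\psi=0$ on $[-2\delta,-\delta]$ and $\psi=\pi$ on $[\delta,2\delta]$. Let $\chi$ equal $1$ on $[-1,1]$ and have support in $(-2,2)$, and put
$$
u_0=-i\chi(\theta/\delta)\sinh\theta,\qquad|\theta|\le\pi .
$$
Then $u_0-D_s^2u_0$ is purely imaginary, and it is supported in the two straight pieces, where $v_0=\pm1$. So $u_0$ is horizontal. Its energy is $O(\delta)$, and $p_0\bar v_0=-ie^{-i\psi}\cosh\theta$ on $[-\delta,\delta]$. Thus \eqref{criterion} holds for small $\delta$. The last assertion follows from this example and \ref{genthm}.
\qed\end{demo}

\end{document}
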